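\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\T}{\mathbb T}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Damping and dissipation for the Kolmogorov flow]
{A short proof of inviscid damping and enhanced dissipation near the Kolmogorov flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the estimates of Wei, Zhang and Zhao on linear inviscid
damping, vorticity depletion and enhanced dissipation for the Kolmogorov flow, with
the same rates and the same norms. The starting point is a commutator identity of
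Chen, Jia, Wei and Zhang. We show that it yields at once a small power of decay, and
that any power of decay improves itself to the optimal one. Neither the Rayleigh
equation nor a resolvent estimate is used. We also correct the regularity stated for
the scattering profile.
\end{abstract}

\maketitle

\section{Introduction}

Consider an incompressible fluid of viscosity $\nu\ge0$ on the torus
$\T_{2\pi\delta}\times\T_{2\pi}$, where $0<\delta\le1$:
\[
\pa_tv-\nu\Delta v+v\cdot\nabla v+\nabla p=0,\qquad \nabla\cdot v=0 .
\]
The Kolmogorov flow is the solution $v=(-a_0e^{-\nu t}\cos y,0)$, $a_0\neq0$. Wei,
Zhang and Zhao \cite{WZZ} proved three theorems on the linearization at this flow,
and our purpose is to prove them by elementary means. We write $\om$ for the
vorticity of the perturbation, $\psi=(-\Delta)^{-1}\om$ for its stream function and
$V=(V^1,V^2)=(\pa_y\psi,-\pa_x\psi)$ for its velocity. The initial vorticity is always
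assumed to satisfy $\int\om_0(x,y)\,dx=0$.

We begin with the inviscid problem, $\nu=0$ and $a_0=1$:
\begin{equation}\label{eq:E}
\pa_t\om=\cos y\,\pa_x(\om-\psi),\qquad \om|_{t=0}=\om_0 .
\end{equation}
The shear degenerates at $y\in\pi\mathbb Z$. Bouchet and Morita \cite{BM} predicted
that the nonlocal term removes the vorticity from these lines, so that the velocity
still decays as fast as near a monotone shear. Lin and Xu \cite{LX} proved decay in
time average. The rates are due to \cite{WZZ}.

\begin{theorem}\label{thm:damping}
Let $0<\delta<1$. Solutions of \eqref{eq:E} have the following properties.
\begin{itemize}
\item[1.] $\|V(t)\|_{L^2}\le C\langle t\rangle^{-1}\|\om_0\|_{H^{-1/2}_xH^1_y}$.
\item[2.] $\|V^2(t)\|_{L^2}\le C\langle t\rangle^{-2}\|\om_0\|_{H^{1/2}_xH^2_y}$.
\item[3.] If $\om_0\in H^{1/2}_xL^2_y$, then $\om(t,x-t\cos y,y)$ has a limit
$\om_\infty$ in $H^{1/2}_xL^2_y$ as $t\to+\infty$. If $\om_0\in H^{1/2}_xH^1_y$, then
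also $\om_\infty\in L^2_xH^1_y$.
\end{itemize}
For $\delta=1$ the same holds after applying the projection $P_{\ge2}$ onto the modes
$e^{i\al x}$ with $|\al|\ge2$.
\end{theorem}

\begin{remark}\label{rem:false}
There is one difference from the statement in \cite{WZZ}. Theorem 1.1(3) of the arXiv
version asserts that $\om_0\in H^{1/2}_xH^1_y$ implies
$\om_\infty\in H^{1/2}_xH^1_y$. That assertion is false. We show in Section
\ref{sec:depletion} that $L^2_xH^1_y$ in part 3 cannot be replaced by
$H^\gamma_xH^1_y$ for any $\gamma>0$.
\end{remark}

The next theorem measures the depletion. Let $\om_e$ and $\om_o$ be the parts of
$\om_0$ that are even and odd in $y$.

\begin{theorem}\label{thm:critical}
Let $0<\delta<1$ and $\gamma>\frac12$. For $|t|>1$, $k\in\mathbb Z$ and all $x$,
solutions of \eqref{eq:E} satisfy
\begin{itemize}
\item[1.] $|\om(t,x,k\pi)|\le C|t|^{-1}\|\om_e\|_{H^{1+\gamma}_xH^3_y}$;
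\item[2.] $|V^2(t,x,k\pi)|\le C|t|^{-2}\|\om_e\|_{H^{1+\gamma}_xH^3_y}$;
\item[3.] $|V^1(t,x,k\pi)|\le C|t|^{-3/2}\|\om_o\|_{H^{\gamma-1/2}_xH^3_y}$.
\end{itemize}
\end{theorem}

The proofs in \cite{WZZ} construct solutions of the Rayleigh equation and estimate
two derivatives of the spectral density, uniformly in the wave number. More general
non-monotone flows are treated in \cite{IIJ,BCJ} through the limiting absorption
principle. For monotone flows, commutator methods were introduced in
\cite{GNRS,WZZhu}.

The work closest to ours is that of Chen, Jia, Wei and Zhang \cite{CJWZ}. They found
an almost conserved second order quantity for \eqref{eq:E}. The operator $K(s)$ below,
the identity \eqref{eq:Gamma} with its explicit remainder, and the idea of drawing
decay from the coercivity of $K(s)$ are theirs. They combine the identity with a
family of weighted operator inequalities, whose proof they describe as quite involved.
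The resulting bounds are pointwise at every $y$. They require three derivatives in
both variables, and so do not contain the theorems above. Our argument needs
coercivity at a single weight, where it follows by completing a square. What makes
this enough is the self-improvement in Lemmas \ref{lem:weak} and \ref{lem:long}, which
is the main new point of the paper.

\medskip
We turn to the viscous problem
\begin{equation}\label{eq:NS}
\pa_t\om=\nu\Delta\om+a_0e^{-\nu t}\cos y\,\pa_x(\om-\psi),\qquad\om|_{t=0}=\om_0 .
\end{equation}
Beck and Wayne \cite{BW} obtained the decay rate $\sqrt\nu$ when $\psi$ is omitted, and
conjectured it for \eqref{eq:NS}. The conjecture was settled in \cite{WZZ} in the
following form.

\begin{theorem}\label{thm:enhanced}
Let $0<\delta<1$ and $\tau>0$. There are $c,C>0$, depending only on $\delta,\tau,a_0$,
such that for $\nu>0$ and $0\le t\le\tau/\nu$, solutions of \eqref{eq:NS} satisfy
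\[
\|\om(t)\|_{L^2}\le Ce^{-c\sqrt\nu\,t}\|\om_0\|_{L^2},\qquad
\|V(t)\|_{\dot H^1_xL^2_y}\le\frac{Ce^{-c\sqrt\nu\,t}}{\sqrt{1+\nu t^3}}\|\om_0\|_{L^2}.
\]
For $\delta=1$ the same holds with $\om,V,\om_0$ replaced by
$P_{\ge2}\om,P_{\ge2}V,P_{\ge2}\om_0$.
\end{theorem}

The original proof uses a wave operator built from the Rayleigh equation. Resolvent
approaches are in \cite{IMM,LWZ}, and Wei and Zhang \cite{WZ} gave a proof by
time-weighted hypocoercivity. Our proof of Theorem \ref{thm:enhanced} is a shortened
form of theirs, and the operators $A,B$ below come from their paper. The
simplification is to take $K$ itself, run with a slower clock, as the functional.

\begin{remark}
The nonlinear theorem of \cite{WZZ} is deduced there from the linear bounds
\eqref{eq:modes} by energy estimates and a bootstrap. We do not revisit that deduction.
\end{remark}

\section{Sketch of the proof}

\subsection{Linear inviscid damping}
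On the mode $e^{i\al x}$, and in the time $s=\al t$, equation \eqref{eq:E} generates a
group $U(s)$ that is unitary for the energy--Casimir inner product, as in \cite{LX}.
Put $L=\al^2-\pa_y^2$. There is an explicit operator $K(s)\ge s^2L^{-1}$ such that
$\Gamma(s)=U(-s)K(s)U(s)$ satisfies
\[
\frac{d\Gamma}{ds}=sU(-s)RU(s),\qquad 0\le R\le C\al^2L^{-2}.
\]
This is an analogue of the pseudo-conformal law for the Schr\"odinger equation
\cite{GV}. If $f$ is the initial vorticity, then $s^2\|\psi\|\le4\|\Gamma(s)f\|$. So
we must bound $\Gamma(s)f$.

The two facts give $\|\frac d{ds}\Gamma f\|\le Cs^{-1}\|\Gamma f\|$, and $s^{-1}$ only
just fails to be integrable. It is therefore enough to gain an arbitrarily small power
of $s$. A sign in the commutator and a Poincar\'e inequality show that
$L^{-1/2}U(s)L^{-1/2}$ decays like $s^{-\kappa}$ for some $\kappa>0$. The $TT^*$
argument, familiar from Kato's smooth perturbations \cite{Kato}, turns this into the
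required gain. The sharp powers of $\al$ are decided on the initial interval
$s\le C\al^2$, where the maximum principle controls $\|\om\|_{L^\infty}$.

Sections \ref{sec:euler}--\ref{sec:Gamma} contain the whole proof of Theorem
\ref{thm:damping}. In Section \ref{sec:critical} we evaluate $K(s)\om$ at a critical
point. This gives ordinary differential equations of Euler type, from which Theorem
\ref{thm:critical} follows.

\subsection{Enhanced dissipation}
With viscosity we differentiate $t\ip{K(\sigma)\om}{\om}$, where $\sigma$ is a small
multiple of $\al t$. The slow clock makes the inviscid terms smaller than a multiple of
$\|\pa_y\om\|^2$, which the energy identity controls. The viscous terms of highest
order have the right sign because $K\ge0$. This is done in Section \ref{sec:enhanced},
which depends only on Section \ref{sec:euler}.

\section{The linearized Euler equations}\label{sec:euler}

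\subsection{Commutator identities}
We expand in the modes $e^{i\al x}$, $\al\in\delta^{-1}\mathbb Z\setminus\{0\}$, and use
the norms
$\|g\|^2_{H^\gamma_xH^k_y}=\sum_\al|\al|^{2\gamma}\|\widehat g(\al,\cdot)\|_{H^k}^2$.
Let $\al_0=1/\delta$ if $\delta<1$, and $\al_0=2$ if $\delta=1$. By complex conjugation
it suffices to treat $\al\ge\al_0>1$. By the symmetry $(t,x)\mapsto(-t,-x)$ of
\eqref{eq:E} it suffices to treat $t\ge0$. Until Section \ref{sec:enhanced}, constants
in estimates for one mode depend only on $\al_0$. A prime denotes $\pa_y$ and a dot
denotes $\pa_s$. On functions of $y\in\T_{2\pi}$, define
\[
N=-i\pa_y,\quad L=N^2+\al^2,\quad P=1-L^{-1},\quad A=\sin y\,P,\quad B=\cos y\,P .
\]
The symbols of $L$ and $P$ are $\la_n=n^2+\al^2$ and
$p_n=1-\la_n^{-1}\in[1-\al_0^{-2},1)$. We use the inner product
\[
\ip fg=\int_{\T_{2\pi}}(Pf)\,\overline g\,dy .
\]
Its norm $\|\cdot\|$ is equivalent to the $L^2$ norm, uniformly in $\al$. The operators
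$A$, $B$ and all real Fourier multipliers are self-adjoint for it. Since
$\sum_n\la_n^{-1}\le C/\al$, we have
\begin{equation}\label{eq:sobolev}
\|g\|_{L^\infty}\le C\al^{-1/2}\|L^{1/2}g\| .
\end{equation}

With $s=\al t$, equation \eqref{eq:E} reads $\dot\om=iB\om$. The group $U(s)=e^{isB}$ is
unitary. As $B$ is bounded on every $H^k$, we may work with smooth data $f$ and extend
the estimates by density. We write
\[
\om=U(s)f,\qquad\psi=L^{-1}\om,\qquad\varphi=e^{-is\cos y}\om,
\]
so that
\begin{equation}\label{eq:profile}
\dot\varphi=-ie^{-is\cos y}\cos y\,\psi .
\end{equation}
Finally, set
\begin{gather*}
D=1-A^2-B^2,\qquad F=i[B,A],\qquad R=2(D-NF),\\
X=N+sA,\qquad Q=NA+AN,\\
K(s)=X^2+s^2D=N^2+sQ+s^2(1-B^2).
\end{gather*}

\begin{lemma}\label{lem:algebra}
The operators $D,F,R$ are Fourier multipliers, with symbols
\begin{equation}\label{eq:symbols}
D_n=\frac1{\la_n}+\frac{p_n(\la_n+1)}{q_n},\qquad F_n=\frac{2np_n}{q_n},\qquad
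R_n=\frac{4\al^2(\la_n+1)}{\la_nq_n},
\end{equation}
where $q_n=\la_{n-1}\la_{n+1}$ satisfies $\frac45\la_n^2\le q_n\le(\la_n+1)^2$. In
particular,
\[
L^{-1}\le D\le CL^{-1},\qquad NF\ge0,\qquad 0\le R\le C\al^2L^{-2}.
\]
Moreover,
\begin{gather}
i[K(s),B]=-Q-2s(A^2+NF),\label{eq:KB}\\
\Gamma(s):=U(-s)K(s)U(s)=N^2+\int_0^s r\,U(-r)RU(r)\,dr .\label{eq:Gamma}
\end{gather}
\end{lemma}

\begin{proof}
The functions $e_n=(2\pi p_n)^{-1/2}e^{iny}$ form an orthonormal basis. The operators
$S_\pm=B\pm iA=e^{\pm iy}P$ act by
\begin{equation}\label{eq:shift}
S_\pm e_n=\sqrt{p_np_{n\pm1}}\,e_{n\pm1}.
\end{equation}
Thus $S_\mp S_\pm=1-D\pm F$ has symbol $p_np_{n\pm1}$, which gives $D_n$ and $F_n$. The
identity $q_n=(\la_n+1)^2-4n^2=(\la_n-1)^2+4\al^2$ gives the bounds on $q_n$, and also
\[
\la_nq_n(D_n-nF_n)=q_n+(\la_n-1)(2\al^2-\la_n+1)=2\al^2(\la_n+1).
\]
Next, we have
\begin{equation}\label{eq:comm}
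[N,A]=-iB,\qquad[N,B]=iA,\qquad i[A,B]=-F .
\end{equation}
Hence $i[N^2,B]=-Q$ and $i[Q,B]=-2(A^2+NF)$, which is \eqref{eq:KB}. Adding
$\dot K=Q+2s(A^2+D)$, we get $\dot K+i[K,B]=sR$, which is \eqref{eq:Gamma}.
\end{proof}

\subsection{Two coercive estimates}

\begin{lemma}\label{lem:coercive}
For $s\ge0$,
\begin{gather}
s\|L^{-1/2}\om\|+\|X\om\|+\|\varphi'\|\le C\ip{\Gamma(s)f}{f}^{1/2},\label{eq:co1}\\
s^2\|\psi\|\le4\|\Gamma(s)f\| .\label{eq:co2}
\end{gather}
\end{lemma}

\begin{proof}
We have $\ip{\Gamma f}{f}=\|X\om\|^2+s^2\ip{D\om}{\om}$ and
$e^{is\cos y}N\varphi=X\om+s\sin y\,\psi$. This proves \eqref{eq:co1}.

For \eqref{eq:co2}, use $X\om=LX\psi+s[A,L]\psi$ and complete the square:
\[
\operatorname{Re}\ip{X\om}{X\psi}
=\|L^{1/2}X\psi\|^2+s\operatorname{Re}\ip{[A,L]\psi}{X\psi}
\ge-\frac{s^2}4\|L^{-1/2}[A,L]\psi\|^2 .
\]
Write $\psi=\sum\psi_ne_n$. From $A=(S_+-S_-)/2i$, \eqref{eq:shift} and
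$(2n\pm1)^2=(2(n\pm1)\mp1)^2\le5\la_{n\pm1}$, we obtain
\[
\|L^{-1/2}[A,L]\psi\|^2\le\frac12\sum_{n,\pm}p_np_{n\pm1}
\frac{(2n\pm1)^2}{\la_{n\pm1}}|\psi_n|^2\le5\sum_np_n|\psi_n|^2 .
\]
By \eqref{eq:symbols}, $\la_nD_n\ge1+p_n/2$. Therefore
\[
\|\Gamma f\|\,\|\psi\|\ge\operatorname{Re}\ip{K\om}{\psi}
\ge s^2\sum_n\Big(1+\frac{p_n}2-\frac{5p_n}4\Big)|\psi_n|^2\ge\frac{s^2}4\|\psi\|^2 .
\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:poincare}
Let $\Pi$ be the projection onto the frequencies $|n|\le5\al$. For all $g\in L^2$,
\[
\ip{Dg}{g}\le C\big(\ip{NFg}{g}+\|\Pi Ag\|^2\big).
\]
\end{lemma}

\begin{proof}
For $|n|\ge\al$ we have $D_n\le CnF_n$. To treat $|n|<\al$, let $w_n$ and $z_n$ be the
usual Fourier coefficients of $Pg$ and $Ag$, so that $w_{n-1}-w_{n+1}=2iz_n$. With
$m=\lceil\al\rceil$,
\[
w_n=w_{n+2m}+2i\sum_{j=1}^mz_{n+2j-1},\qquad \al<n+2m<5\al .
\]
The triangle inequality in $\ell^2$ gives
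\[
\al^{-2}\sum_{|n|<\al}|w_n|^2\le2\al^{-2}\sum_{\al<n<5\al}|w_n|^2+8\sum_{|n|\le5\al}|z_n|^2 .
\]
This suffices, since $D_n\le C\al^{-2}$ for all $n$, and $\al^{-2}\le CnF_n$ for
$\al<n<5\al$.
\end{proof}

\section{Linear inviscid damping}\label{sec:damping}

Put $M(f)=\|f'\|+\al^{1/2}\|f\|_{L^\infty}$. By Sobolev embedding and
\eqref{eq:sobolev},
\begin{equation}\label{eq:M}
M(f)\le C\al^{1/2}\|f\|_{H^1},\qquad M(f)\le C\|L^{1/2}f\| .
\end{equation}

\begin{proposition}\label{prop:Gamma}
For all $s\ge0$,
\[
\ip{\Gamma(s)f}{f}\le CM(f)^2,\qquad\|\Gamma(s)f\|\le C\big(\|f''\|+\al M(f)\big).
\]
\end{proposition}

The proposition is proved in the next section. We first derive the theorem from it.

\begin{proof}[Proof of Theorem \ref{thm:damping}]
Proposition \ref{prop:Gamma} and Lemma \ref{lem:coercive} give
\begin{equation}\label{eq:decay}
s\|L^{-1/2}\om\|+\|X\om\|+\|\varphi'\|\le CM(f),\qquad
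s^2\|\psi\|\le C\al^{3/2}\|f\|_{H^2}.
\end{equation}
Also $\al\|\psi\|\le\|L^{-1/2}\om\|\le\al^{-1}\|f\|$. Since $s=\al t$, the velocity of the
mode satisfies
\begin{align*}
\|\widehat V\|_{L^2}&=\|L^{-1/2}\om\|_{L^2}\le C\langle t\rangle^{-1}\al^{-1/2}\|f\|_{H^1},\\
\|\widehat{V^2}\|_{L^2}&=\al\|\psi\|_{L^2}\le C\langle t\rangle^{-2}\al^{1/2}\|f\|_{H^2}.
\end{align*}
Squaring and summing over $\al$ proves parts 1 and 2.

The modes of $\om(t,x-t\cos y,y)$ are the functions $\varphi$. For smooth $f$,
\eqref{eq:profile} and \eqref{eq:decay} show that $\varphi(s)$ has a limit
$\varphi_\infty$ in $L^2$. Since $\|\varphi(s)\|\le C\|f\|$, this extends to all
$f\in L^2$, and dominated convergence in $\al$ gives the limit in $H^{1/2}_xL^2_y$. If
$f\in H^1$, then $\|\varphi(s)\|_{H^1}\le C\al^{1/2}\|f\|_{H^1}$ by \eqref{eq:decay}. So
$\varphi(s)\rightharpoonup\varphi_\infty$ in $H^1$, and $\varphi_\infty$ obeys the same
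bound. This proves part 3.
\end{proof}

\section{Uniform estimates of $\Gamma$}\label{sec:Gamma}

The proof of Proposition \ref{prop:Gamma} rests on two lemmas. Let $W=\al L^{-1/2}$, so
that $\|W\|\le1$.

\begin{lemma}\label{lem:weak}
There is $\kappa\in(0,1)$, depending only on $\al_0$, such that
\[
\|WU(s)W\|\le C(\al^2/|s|)^{\kappa}\qquad\text{for all }s\ne0 .
\]
\end{lemma}

\begin{proof}
Set
\begin{align*}
\mathcal E(s)&=\ip{\Gamma f}{f}+\al^2\|f\|^2=\|X\om\|^2+s^2\ip{D\om}{\om}+\al^2\|\om\|^2,\\
\mathcal D(s)&=\|X\om\|^2+s^2\ip{NF\om}{\om}+\al^2\|\om\|^2 .
\end{align*}
As $sA=X-N$, we have $s\|\Pi A\om\|\le\|X\om\|+5\al\|\om\|$. Lemma \ref{lem:poincare}
then gives $\mathcal D\ge\kappa\mathcal E$ for some $\kappa\in(0,1)$. By
\eqref{eq:Gamma},
\[
s\dot{\mathcal E}=s^2\ip{R\om}{\om}=2\mathcal E-2\mathcal D\le(2-2\kappa)\mathcal E .
\]
Also $\mathcal E(\al^2)\le\|L^{1/2}f\|^2+\al^4\|R\|\|f\|^2\le C\|L^{1/2}f\|^2$. Hence, for
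$s\ge\al^2$,
\[
s^2\|L^{-1/2}U(s)f\|^2\le\mathcal E(s)\le C(s/\al^2)^{2-2\kappa}\|L^{1/2}f\|^2 ,
\]
which is the claim. For $0<s\le\al^2$ the claim is trivial, and for $s<0$ it follows by
taking adjoints.
\end{proof}

\begin{lemma}\label{lem:long}
There is $C_0\ge1$, depending only on $\al_0$, such that with $T=C_0\al^2$,
\[
\|\Gamma(s)f\|\le2\|\Gamma(T)f\|,\qquad\ip{\Gamma(s)f}{f}\le2\ip{\Gamma(T)f}{f}
\qquad\text{for all }s\ge T .
\]
\end{lemma}

\begin{proof}
Fix $s_1\ge T$ and let $m=\max_{T\le s\le s_1}\|\Gamma(s)f\|$. By \eqref{eq:Gamma},
\[
\Gamma(s)f-\Gamma(T)f=\int_T^sU(-r)Wg(r)\,dr,\qquad g(r)=rW^{-1}R\,\om(r).
\]
The symbol of $W^{-1}R$ is at most $C/\la_n$. So \eqref{eq:co2} gives
$\|g(r)\|\le Cr\|\psi(r)\|\le Cm/r$ on $[T,s_1]$. By Lemma \ref{lem:weak}, for
$T\le s\le s_1$,
\begin{align*}
\|\Gamma(s)f-\Gamma(T)f\|^2
&=\int_T^s\!\!\int_T^s\ip{WU(r_2-r_1)Wg(r_1)}{g(r_2)}\,dr_1dr_2\\
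&\le Cm^2\al^{2\kappa}\int_T^\infty\!\!\int_T^\infty\frac{dr_1dr_2}{r_1r_2|r_1-r_2|^\kappa}
\le Cm^2\Big(\frac{\al^2}T\Big)^{\kappa}.
\end{align*}
Indeed, the double integral equals
$2\int_T^\infty r^{-1-\kappa}dr\int_1^\infty z^{-1}(z-1)^{-\kappa}dz$. Choose $C_0$ so that
the right side is at most $m^2/4$. Then $m\le\|\Gamma(T)f\|+m/2$, which proves the first
inequality.

The second is a consequence of the first and the monotonicity of the operator square
root \cite{Heinz}: if $\Gamma_1,\Gamma_2$ are nonnegative self-adjoint operators with the
same domain, and $\|\Gamma_1f\|\le\|\Gamma_2f\|$ on that domain, then
$\ip{\Gamma_1f}{f}\le\ip{\Gamma_2f}{f}$ there. It applies because $\Gamma(s)\ge0$ is a
bounded symmetric perturbation of $N^2$, and the first inequality extends to $H^2$ by
density.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Gamma}]
By Lemma \ref{lem:long} we may assume $0<s\le T$. The operator $L^{-1}$ is convolution on
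$\mathbb R$ with $e^{-\al|y|}/2\al$. Together with \eqref{eq:profile}, this gives
\begin{equation}\label{eq:max}
\max\big(\al^2\|\psi\|_{L^\infty},\,\al\|\psi'\|_{L^\infty}\big)\le\|\om\|_{L^\infty}
\le e^{s/\al^2}\|f\|_{L^\infty}.
\end{equation}
Let $\theta=(s\sin y+i\al)^{-1}$. Then $|\theta|\le1/\al$, $|\theta'|\le s|\theta|/\al$ and
$\|\theta\|_{L^2}^2\le2\pi/(\al s)$. Since $e^{is\cos y}N\varphi=(N+s\sin y)\om$, we can
write
\[
\om=\theta e^{is\cos y}N\varphi-(N-i\al)(\theta\om)+(N\theta)\,\om .
\]
Apply $L^{-1/2}$, which has norm $1/\al$, and note that $L^{-1/2}(N-i\al)$ is unitary. By
\eqref{eq:co1} and \eqref{eq:max},
\begin{equation}\label{eq:short0}
\|L^{-1/2}\om\|\le C\al^{-2}\ip{\Gamma f}{f}^{1/2}+C(\al s)^{-1/2}\|f\|_{L^\infty}.
\end{equation}
As $R\le CL^{-1}$, it follows that
\[
\frac d{ds}\ip{\Gamma f}{f}=s\ip{R\om}{\om}
\le C\al^{-2}\ip{\Gamma f}{f}+C\al^{-1}\|f\|_{L^\infty}^2 .
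\]
Gronwall's inequality on $[0,C_0\al^2]$ gives $\ip{\Gamma f}{f}\le CM(f)^2$. Then, by
\eqref{eq:Gamma} and \eqref{eq:co1},
\[
\|\Gamma(s)f\|\le\|f''\|+\frac C\al\int_0^Tr\|L^{-1/2}\om(r)\|\,dr\le\|f''\|+C\al M(f).
\qedhere
\]
\end{proof}

The proof of Theorem \ref{thm:damping} is now complete. For the next section, we note
that \eqref{eq:short0} has become
\begin{equation}\label{eq:short}
\|L^{-1/2}U(s)f\|\le C(\al s)^{-1/2}\|f\|_{H^1}\qquad(0<s\le T).
\end{equation}

\section{Decay estimates at critical points}\label{sec:critical}

\subsection{Vorticity depletion}\label{sec:depletion}

\begin{lemma}\label{lem:trace}
For $s>0$, we have $|\om(s,0)|\le Cs^{-1/4}M(f)$ and $|\psi'(s,0)|\le Cs^{-3/4}M(f)$.
\end{lemma}

\begin{proof}
For $s\le\al^2$ use \eqref{eq:max}. Otherwise put $\mu=\sqrt s\ge\al$ and
$J=[-1/\mu,1/\mu]$. Take $\chi\ge0$ supported in $J$ with $\int\chi=1$ and
$\mu\|\chi\|+\|\chi'\|\le C\mu^{3/2}$. Since $|s\sin y|\le\mu$ on $J$, \eqref{eq:decay}
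gives
\[
\Big|\int\chi\varphi\,dy\Big|\le C\|L^{-1/2}\om\|\,\|L^{1/2}(\chi e^{is\cos y})\|
\le C\mu^{-1/2}M(f).
\]
The oscillation of $\varphi$ on $J$ is at most $C\mu^{-1/2}\|\varphi'\|$. Hence
$|\om|\le C\mu^{-1/2}M(f)$ on $J$. Since $\psi''=\al^2\psi-\om$,
\[
|\psi'(s,0)|\le C\mu^{1/2}\|\psi'\|+\int_J|\psi''|
\le C\mu^{1/2}\|L^{-1/2}\om\|+\int_J|\om|\le C\mu^{-3/2}M(f).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Remark \ref{rem:false}]
Take $f=1$. Lemma \ref{lem:trace} and weak convergence in $H^1$ give
$\varphi_\infty(0)=0$. By \eqref{eq:profile}, \eqref{eq:short} and \eqref{eq:decay},
\[
\|\varphi_\infty-1\|_{L^2}\le C\int_0^T\al^{-3/2}s^{-1/2}\,ds+C\int_T^\infty\al^{3/2}s^{-2}\,ds
\le C\al^{-1/2}.
\]
Apply $\|g\|_{L^\infty}^2\le C\|g\|_{L^2}\|g\|_{H^1}$ to $g=\varphi_\infty-1$. It yields
$\|\varphi_\infty\|_{H^1}\ge c\al^{1/2}$ for large $\al$. So if $\om_0$ depends only on $x$
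and belongs to $H^{1/2}\setminus H^{1/2+\gamma}$, then
$\om_\infty\notin H^\gamma_xH^1_y$.
\end{proof}

\subsection{The sharp rates}

\begin{proposition}\label{prop:critical}
Let $\|f\|_{H^3}\le1$ and $s>0$. Then
\[
|\om(s,0)|\le C\al^2s^{-1},\qquad|\psi(s,0)|\le C\al^2s^{-2}.
\]
If $f$ is odd, then also $|\psi'(s,0)|\le C\al s^{-3/2}$.
\end{proposition}

We first express $K\om$ at $y=0$ through the functions $h_j(s)=e^{-is}\pa_y^j\om(s,0)$.

\begin{lemma}\label{lem:jets}
We have $\dot h_0=-ie^{-is}\psi(s,0)$, $\dot h_1=-ie^{-is}\psi'(s,0)$, and
\begin{equation}\label{eq:h23}
\dot h_2=(\al^2-1)\dot h_0,\qquad\dot h_3=(\al^2-3)\dot h_1-2ih_1 .
\end{equation}
For $j=0,1$,
\begin{multline}\label{eq:jets}
e^{-is}\pa_y^j(K\om)(s,0)=2is^2\dot h_j-(2j+1)s(ih_j+\dot h_j)-h_{j+2}\\
+O\big(\al^{j-1/2}s^2\|\psi\|\big).
\end{multline}
\end{lemma}

\begin{proof}
For the first four identities, differentiate $\dot\om=i\cos y\,(\om-\psi)$ at $y=0$ and
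use $\psi''=\al^2\psi-\om$. Next let $\zeta=L^{-1}(\sin y\,\psi)$. Then
$L^{-1}B\om=\cos y\,\psi-2\zeta'$, as one sees by applying $L$. Consequently
\[
K\om=-\om''-is(2\sin y\,\pa_y+\cos y)(\om-\psi)
+s^2\big(\sin^2y\,\om+2\cos^2y\,\psi-2\cos y\,\zeta'\big).
\]
By \eqref{eq:sobolev}, $|\zeta'(0)|\le C\al^{-1/2}\|\psi\|$ and
$|\zeta''(0)|=\al^2|\zeta(0)|\le C\al^{1/2}\|\psi\|$. This gives \eqref{eq:jets}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:critical}]
Put $\rho=s/\al^2$. We bound the left side of \eqref{eq:jets} by means of
\eqref{eq:Gamma}, written as
\begin{equation}\label{eq:duhamel}
K(s)\om(s)=-U(s)f''+\int_0^sr\,U(s-r)R\om(r)\,dr .
\end{equation}
By \eqref{eq:M} and \eqref{eq:sobolev},
\begin{equation}\label{eq:Rom}
M(f)+M(f'')\le C\al^{1/2},\qquad M(R\om)+\al^{-1/2}|(R\om)'(0)|\le C\al\|\psi\| .
\end{equation}

\smallskip\noindent{\bf Step 1.} The bounds on $\om(s,0)$ and $\psi(s,0)$.

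For $\rho\le1$ they follow from \eqref{eq:max}, so let $\rho\ge1$. By \eqref{eq:decay},
\[
r\|\psi(r)\|\le C\min(\al^{-1/2},\al^{3/2}r^{-1})\le C\al r^{-3/4}.
\]
Lemma \ref{lem:trace}, applied to each term of \eqref{eq:duhamel}, gives
\[
|(K\om)(s,0)|\le C+C\al^2\int_0^s(s-r)^{-1/4}r^{-3/4}\,dr\le C\al^2 .
\]
Moreover, $|h_0|\le C$ by Lemma \ref{lem:trace}, hence $|h_2|\le C\al^2$ by
\eqref{eq:h23}, and $s|\dot h_0|\le C$ by \eqref{eq:sobolev} and \eqref{eq:decay}. So
\eqref{eq:jets} reduces to
\[
\Big|2s^{5/2}\frac d{ds}\big(s^{-1/2}h_0\big)\Big|=|2s^2\dot h_0-sh_0|\le C\al^2 .
\]
Since $h_0$ is bounded, integration from infinity gives $|h_0|\le C\al^2/s$. The same
inequality then gives $|\dot h_0|\le C\al^2/s^2$.

\smallskip\noindent{\bf Step 2.} Odd data gain a factor $1/\al$.

From now on $f$ is odd, so $\om$ and $\psi$ vanish at $0$ and $\pi$. Since
$L\sin y=(\al^2+1)\sin y$, the maximum principle on $(0,\pi)$ gives
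$\al^2\|\psi/\sin y\|_{L^\infty}\le\|\om/\sin y\|_{L^\infty}$. By \eqref{eq:profile}, the
latter norm is at most $Ce^\rho$. Therefore
\begin{equation}\label{eq:oddmax}
|h_1|+\al^2|\dot h_1|\le Ce^{\rho},
\end{equation}
which proves the last assertion for $\rho\le1$.

Write $f=Ag$ with $g=P^{-1}(f/\sin y)$, so that $\|g\|_{H^1}\le C$. By \eqref{eq:comm},
\[
\om(s)=AU(s)g+\int_0^sU(s-r)FU(r)g\,dr .
\]
Use $sA=X-N$ and $|F_n|\le C\al^{-2}\la_n^{-1/2}$, and apply \eqref{eq:decay} and
\eqref{eq:short} to $g$. For $s\le T$ we find
\[
\|\psi(s)\|\le Cs^{-1}\big(\al^{-3/2}+(\al s)^{-1/2}\big)+C\al^{-9/2}s^{1/2}
\le C\al^{-1/2}s^{-3/2}.
\]
As $\|R\om\|\le C\|\psi\|$, \eqref{eq:Gamma} gives $\|\Gamma(s)f\|\le C\al^{1/2}$ for
$s\le T$. Lemma \ref{lem:long} extends this to all $s$. By \eqref{eq:co2}, for $\rho\ge1$,
\begin{equation}\label{eq:oddpsi}
s^2\|\psi(s)\|\le C\al^{1/2},\qquad\int_0^sr\|\psi(r)\|\,dr\le C\al^{1/2}(1+\log\rho).
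\end{equation}

\smallskip\noindent{\bf Step 3.} The bound on $\psi'(s,0)$ for $\rho\ge1$.

Integrating the formula for $\dot h_1$ and using Lemma \ref{lem:trace}, we get, for every
smooth $v$ and every $r\ge0$,
\[
|e^{-ir}(U(r)v)'(0)-v'(0)|\le Cr^{1/4}M(v).
\]
In particular $Z=\sup_{\rho\ge1}\rho^{-1/4}|h_1|$ is finite. Insert the same inequality in
\eqref{eq:duhamel}. With \eqref{eq:Rom} and \eqref{eq:oddpsi}, it gives
\[
|e^{-is}(K\om)'(s,0)+f'''(0)|\le Cs^{1/4}\Big(\al^{1/2}+\al\int_0^sr\|\psi(r)\|\,dr\Big)
\le C\al^2\rho^{1/3}.
\]
Let $I(s)=\int_0^sh_1$. By \eqref{eq:h23}, $h_3=f'''(0)+(\al^2-3)(h_1-f'(0))-2iI$. By Lemma
\ref{lem:trace}, $s|\dot h_1|\le C\al\rho^{1/4}$. So \eqref{eq:jets} and \eqref{eq:oddpsi}
yield
\begin{equation}\label{eq:ode}
|2s^2\dot h_1-3sh_1+2I|\le C(1+Z)\al^2\rho^{1/3}.
\end{equation}
The expression on the left equals $s^3\frac d{ds}(s^{-2}G)$, where
\[
G=2sh_1-I=2s^{3/2}\frac d{ds}\big(s^{-1/2}I\big).
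\]
Since $Z<\infty$, we have $s^{-2}G\to0$. Integration from infinity gives
$|G|\le C(1+Z)\al^2\rho^{1/3}$. Next integrate from $s=\al^2$, where $|I|\le C\al^2$ by
\eqref{eq:oddmax}. This gives $|I|\le C(1+Z)\al^2\rho^{1/2}$. Returning to the definition
of $G$ and to \eqref{eq:ode}, we obtain
\[
s|h_1|+s^2|\dot h_1|\le C(1+Z)\al^2\rho^{1/2}.
\]
Use this for $\rho\ge\rho_1$ and \eqref{eq:oddmax} for $\rho\le\rho_1$. Then
$Z\le Ce^{\rho_1}+C(1+Z)\rho_1^{-3/4}$, and a large fixed $\rho_1$ gives $Z\le C$. Thus
$|\psi'(s,0)|=|\dot h_1|\le C\al s^{-3/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:critical}]
The function $\overline{\om(s,y+\pi)}$ also solves $\dot\om=iB\om$, so we may take $k=0$.
The flow preserves parity. Hence $\om$ and $V^2$ at $y=0$ depend only on $\om_e$, and
$V^1$ at $y=0$ depends only on $\om_o$. By Proposition \ref{prop:critical} with
$s=|\al t|$, the mode $\al$ contributes to these three quantities at most
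\[
C\frac{|\al|}{|t|}\|\widehat\om_e(\al)\|_{H^3},\qquad
C\frac{|\al|}{|t|^2}\|\widehat\om_e(\al)\|_{H^3},\qquad
C\frac{|\al|^{-1/2}}{|t|^{3/2}}\|\widehat\om_o(\al)\|_{H^3}.
\]
Sum over $\al$, using the Cauchy--Schwarz inequality and $\sum|\al|^{-2\gamma}<\infty$.
\end{proof}

\section{Linear enhanced dissipation}\label{sec:enhanced}

In this section constants may also depend on $a_0$ and $\tau$. A translation by $\pi$ in
$y$ lets us assume $a_0>0$. One mode of \eqref{eq:NS} solves
\[
\pa_t\om=-\nu L\om+ib(t)B\om,\qquad b(t)=a_0\al e^{-\nu t}.
\]
On $[0,\tau/\nu]$ we have $b_0\le b\le e^\tau b_0$, where $b_0=a_0\al e^{-\tau}$. Again we
may take smooth data. The energy $E=\|\om\|^2$ satisfies
\begin{equation}\label{eq:energy}
\frac{dE}{dt}=-2\nu\|L^{1/2}\om\|^2 .
\end{equation}
Put $t_1=(\nu\al)^{-1/2}$.

\subsection{Decay of the velocity on a short interval}

\begin{lemma}\label{lem:viscous}
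If $t_0\ge0$, $0<t\le t_1$ and $t_0+t\le\tau/\nu$, then
\[
\|L^{-1/2}\om(t_0+t)\|^2\le\frac{CE(t_0)}{\nu\al^2t^3}.
\]
\end{lemma}

\begin{proof}
We shall use only the bounds on $b$, so we may take $t_0=0$. By Lemma
\ref{lem:poincare}, there is $\eta>0$ such that $A^2+NF\ge2\eta(A^2+D)$. Let
$\sigma=\eta b_0t$ and $K=K(\sigma)$. By \eqref{eq:KB},
\begin{align*}
\frac d{dt}\big(t\ip{K\om}{\om}\big)
={}&\|N\om\|^2+(2\sigma-tb)\ip{Q\om}{\om}+3\sigma^2\ip{(A^2+D)\om}{\om}\\
&-2tb\sigma\ip{(A^2+NF)\om}{\om}-\nu t\ip{(KL+LK)\om}{\om}.
\end{align*}
Since $\eta tb\ge\sigma$, the third and fourth terms add up to at most
$-\sigma^2\|A\om\|^2$. The second is at most $C\sigma\|A\om\|\|N\om\|$. So the first four
terms add up to at most $C\|N\om\|^2$. For the last one, $K\ge0$ and \eqref{eq:comm} give
\begin{align*}
KL+LK&=2\al^2K+2NKN+[N,[N,K]]\\
&\ge[N,[N,K]]=\sigma Q+2\sigma^2(A^2-B^2)\ge-N^2-2\sigma^2 ,
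\end{align*}
where the final step uses $(N+\sigma A)^2\ge0$ and $B^2\le1$. As $\nu t\le\tau$, we
conclude that
\[
\frac d{dt}\big(t\ip{K\om}{\om}\big)\le C\|N\om\|^2+C\nu\al^2t^3E(0).
\]
Integrate, using \eqref{eq:energy} and $\nu\al^2t^4\le1/\nu$. The result is
$t\ip{K\om}{\om}\le CE(0)/\nu$, and $K\ge\sigma^2L^{-1}$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:enhanced}}
Suppose that $t_0+t_1\le\tau/\nu$ and $E(t_0+t_1)>0$. On $[t_0+t_1/2,t_0+t_1]$, Lemma
\ref{lem:viscous} gives $\|L^{-1/2}\om\|^2\le C\nu t_1E(t_0)$. As in \cite{WZZ}, we combine
this with $E\le\|L^{1/2}\om\|\|L^{-1/2}\om\|$. By \eqref{eq:energy}, on that interval
\[
\frac d{dt}\frac1E\ge\frac{2\nu}{\|L^{-1/2}\om\|^2}\ge\frac{2c}{t_1E(t_0)} .
\]
Hence $E(t_0+t_1)\le E(t_0)/(1+c)$. Since $E$ is nonincreasing, iteration gives
$E(t)\le Ce^{-ct/t_1}E(0)$ on $[0,\tau/\nu]$, with a new $c>0$.

For the velocity, we have $\al^2\|L^{-1/2}\om(t)\|^2\le E(t)$. Lemma \ref{lem:viscous}, on
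the interval of length $t_*=\min(t,t_1)$ that ends at $t$, also gives
\[
\nu t^3\al^2\|L^{-1/2}\om(t)\|^2\le C(t/t_*)^3E(t-t_*)\le C(1+t/t_1)^3e^{-ct/t_1}E(0).
\]
Decreasing $c$ once more, we arrive at
\begin{equation}\label{eq:modes}
E(t)+(1+\nu t^3)\,\al^2\|L^{-1/2}\om(t)\|^2\le Ce^{-c\sqrt{\nu\al}\,t}E(0),
\qquad0\le t\le\tau/\nu .
\end{equation}
Since $\|\widehat V\|_{L^2}=\|L^{-1/2}\om\|_{L^2}$, summing over $|\al|\ge\al_0$ proves the
theorem, both for $\delta<1$ and for $\delta=1$. \qed

\begin{thebibliography}{99}

\bibitem{BW} M. Beck and C. E. Wayne, \emph{Metastability and rapid convergence to
quasi-stationary bar states for the two-dimensional Navier--Stokes equations}, Proc. Roy.
Soc. Edinburgh Sect. A 143 (2013), 905--927.

\bibitem{BCJ} R. Beekie, S. Chen and H. Jia, \emph{Optimal linear inviscid damping and
vorticity depletion for non-monotonic shear flows}, arXiv:2610.08912.

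\bibitem{BM} F. Bouchet and H. Morita, \emph{Large time behavior and asymptotic stability
of the 2D Euler and linearized Euler equations}, Phys. D 239 (2010), 948--966.

\bibitem{CJWZ} Q. Chen, H. Jia, D. Wei and Z. Zhang, \emph{Asymptotic stability of the
Kolmogorov flow at high Reynolds numbers}, arXiv:2510.13181.

\bibitem{GV} J. Ginibre and G. Velo, \emph{On a class of nonlinear Schr\"odinger equations.
II. Scattering theory, general case}, J. Funct. Anal. 32 (1979), 33--71.

\bibitem{GNRS} E. Grenier, T. Nguyen, F. Rousset and A. Soffer, \emph{Linear inviscid
damping and enhanced viscous dissipation of shear flows by using the conjugate operator
method}, J. Funct. Anal. 278 (2020), 108339.

\bibitem{Heinz} E. Heinz, \emph{Beitr\"age zur St\"orungstheorie der Spektralzerlegung},
Math. Ann. 123 (1951), 415--438.

\bibitem{IMM} S. Ibrahim, Y. Maekawa and N. Masmoudi, \emph{On pseudospectral bound for
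non-selfadjoint operators and its application to stability of Kolmogorov flows}, Ann. PDE 5
(2019).

\bibitem{IIJ} A. Ionescu, S. Iyer and H. Jia, \emph{Linear inviscid damping and vorticity
depletion for non-monotonic shear flows}, Vietnam J. Math. 52 (2024).

\bibitem{Kato} T. Kato, \emph{Wave operators and similarity for some non-selfadjoint
operators}, Math. Ann. 162 (1966), 258--279.

\bibitem{LWZ} T. Li, D. Wei and Z. Zhang, \emph{Pseudospectral bound and transition
threshold for the 3D Kolmogorov flow}, Comm. Pure Appl. Math. 73 (2020), 465--557.

\bibitem{LX} Z. Lin and M. Xu, \emph{Metastability of Kolmogorov flows and inviscid damping
of shear flows}, Arch. Ration. Mech. Anal. 231 (2019), 1811--1852.

\bibitem{WZ} D. Wei and Z. Zhang, \emph{Enhanced dissipation for the Kolmogorov flow via the
hypocoercivity method}, Sci. China Math. 62 (2019), 1219--1232.

\bibitem{WZZ} D. Wei, Z. Zhang and W. Zhao, \emph{Linear inviscid damping and enhanced
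dissipation for the Kolmogorov flow}, Adv. Math. 362 (2020), 106963; arXiv:1711.01822.

\bibitem{WZZhu} D. Wei, Z. Zhang and H. Zhu, \emph{Linear inviscid damping for the
$\beta$-plane equation}, Comm. Math. Phys. 375 (2020), 127--174.

\end{thebibliography}
\end{document}
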